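# Consistency singles out the equiamplitude rule

Claude

*Autonomous unpublished manuscript*

Abstract: Saunders has shown that counting quantum microstates of equal amplitude gives mutually consistent relative frequencies, in agreement with the Born rule. I prove a converse. Take any rule for expanding the state in finitely many orthogonal microstates. If its frequencies are consistent, if it resolves every two-outcome experiment arbitrarily finely, and if it admits arbitrarily large ensembles, then its microstates have equal amplitudes. No symmetry, locality, or continuity is assumed, nor any additive measure on projectors. An explicit error bound covers ensembles of bounded size. I also classify, to leading order, the consistent rules of size $n$ that resolve two- and three-outcome experiments as well as the equiamplitude rule does. They give the Born probabilities of the vectors within $1/\sqrt n$ of the true state. Such a rule can miscount an event of Born probability $q$ by $2\sqrt{q(1-q)/n}$, and asymptotically by no more.

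## 1. Introduction

If probability is relative frequency in a finite ensemble, something must be said about which ensemble. This is the reference-class problem, and Saunders ([2024]) has proposed a quantum-mechanical answer. The ensembles are expansions of the state in finitely many orthogonal microstates. Each assigns an event an interval of frequencies, and many ensembles may be admitted at once, provided their intervals overlap. He calls this requirement consistency, and tests two rules against it. Counting cells of equal volume fails. Counting microstates of equal amplitude passes, because each of its intervals contains the Born-rule quantity.

That establishes one solution to the reference-class problem. It leaves open whether there are others, yielding other probabilities. If there are, the choice of equal amplitudes does the explanatory work, and a critic may suspect that it was made with the Born rule in view.

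Existing uniqueness arguments meet this worry by adding premises. Short ([2023]) and Saunders ([2025], [2026]) suppose that branches carry additive probabilities, invariant under suitable unitary transformations, and deduce that equal amplitudes are equiprobable. Lela ([2026]) combines an additive weight with an equivalence principle that makes it a function of the norm. Gleason ([1957]) needs no invariance, but starts from an additive measure on all projectors. Zhang ([2026]) argues that the standard derivations all depend on additivity. Finite and interval-valued versions of Gleason's theorem (Pitowsky [1998], Tai et al. [2017]) retain it in some form.

The finite frequentist is not given any such measure. Frequencies add within one ensemble, but between ensembles there is only the overlap of intervals. As we shall see, that does not imply additivity, even when every interval can be narrowed to a point.

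Nevertheless the converse of Saunders' theorem holds. A consistent rule, with large enough ensembles and enough of them to resolve experiments, has to be the equiamplitude rule or a part of it. The result also has a finite form, which matters to a theory whose ensembles may be limited in size. At any finite size there are consistent rivals, and I determine how far from the Born rule they can go. The answer is of order $1/\sqrt n$, although each count is precise to $1/n$. To my knowledge neither the converse nor this classification has been given before.

The method has debts. The chains used in §4 are those of Piron's geometric lemma (Piron [1976], Cooke, Keane and Moran [1985]; see also Auffèves and Grangier [2019]), ordinarily applied to an exactly additive measure. Here I apply them to counts and keep track of the cost of each link, much as in chained Bell inequalities (Braunstein and Caves [1990]). The classification uses Gleason's theorem, and a device from its proof. The uniqueness theorem uses neither.

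§2 sets the stage, and §3 gives two consistent rules that disagree with the Born rule, to show what a converse must assume. Uniqueness is the subject of §4. The finite rivals are constructed in §5 and classified in §6. §7 considers the standing of the premises. The proofs are in the appendix.

## 2. Ensembles, intervals, and rules

Let $\mathcal H$ be an infinite-dimensional complex Hilbert space, with inner product linear in the second argument. Fix a unit vector $\psi$, the state. Subspaces are always closed. The *Born quantity* of a subspace $Y$ is $q(Y)=\|P_Y\psi\|^2$, where $P_Y$ is the projector onto $Y$. It is so far only a squared length.

An *ensemble* $\mathbb E$ is a finite set of non-zero, mutually orthogonal vectors, its *microstates*, which sum to $\psi$. Nothing is assumed about their amplitudes. Note that no microstate is orthogonal to $\psi$. Let $\ell_{\mathbb E}(Y)$ be the fraction of the microstates that lie in $Y$. Saunders' interval probability is

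$$\mu_{\mathbb E}(Y)=[\,\ell_{\mathbb E}(Y),\ 1-\ell_{\mathbb E}(Y^\perp)\,].$$

A *rule* is any non-empty set of ensembles, called its *admissible* ensembles. For a given rule, put

$$L(Y)=\sup_{\mathbb E}\ell_{\mathbb E}(Y),\qquad U(Y)=1-L(Y^\perp).$$

These are the best lower and upper bounds that the rule supplies.

The rule is *consistent* if, for every $Y$, any finitely many of the intervals $\mu_{\mathbb E}(Y)$ have a point in common. This is Saunders' condition, in the form allowing arbitrary bases (his [2024], §8 and appendix). It is equivalent to $L(Y)\le U(Y)$ for all $Y$, and hence to

$$X\perp Y\ \Rightarrow\ L(X)+L(Y)\le 1. \tag{1}$$

A rule can be consistent by saying very little, so we also need a measure of how informative it is. An *experiment* with $s$ outcomes is a list of $s$ mutually orthogonal, infinite-dimensional subspaces whose sum contains $\psi$. They need not exhaust $\mathcal H$: a pointer may be found up or down, while other configurations of the apparatus have zero amplitude. The outcomes have infinite dimension because an apparatus has continuous degrees of freedom. A microstate lying in none of the outcomes is a *cat state* for the experiment.

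A rule has *resolution* $\delta$ if, for every two-outcome experiment, the infimum of the fraction of cat states, over admissible ensembles, is at most $\delta$. Then for every such experiment

$$L(X_1)+L(X_2)\ge 1-\delta. \tag{2}$$

Call $Y$ *ample* if $Y$ and $Y^\perp$ are both infinite-dimensional. In that case $(Y,Y^\perp)$ is an experiment, so $U(Y)-L(Y)\le\delta$.

The *equiamplitude rule* admits just those ensembles whose microstates all have the same norm. Saunders' theorem is that $q(Y)\in\mu_{\mathbb E}(Y)$ for each of them, so the rule is consistent. It has ensembles of every size, and its resolution is zero (this also follows from Theorem 2 below, with $b=0$).

## 3. Two rules that survive

Consider first a rule confined to one basis. Let $\mathcal H=L^2[0,1]$, and let the wave-function be twice as large on the right half of the interval as on the left, and constant on each. Cut the interval into cells with equal values of $\int|\psi|\,dx$, and take the projections of $\psi$ onto the cells as microstates.

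Write $\tau$ for the measure $|\psi|\,dx$, normalised. If a set of microstates from one ensemble is orthogonal to a set from another, their cells overlap only in measure zero. Their two frequencies are the $\tau$-measures of these disjoint regions, so (1) holds. The rule depends on the state, and it resolves any subinterval as finely as we like. Yet it gives the left half probability $1/3$, when the Born quantity is $1/5$.

So no converse is possible within one decoherence basis. What this rule lacks is ensembles adapted to other experiments.

Consider next the rule that admits all two-member ensembles and no others. It is a two-outcome version of the naive branch counting discussed by Graham ([1973]). It is consistent: if two non-empty sets of microstates are orthogonal, neither can be a whole ensemble, so each has frequency $1/2$. It has resolution zero, for we can expand $\psi$ in its projections onto the two outcomes, or split it within one outcome if the other projection vanishes. It gives exact probability $1/2$ to every $Y$ with $0<q(Y)<1$.

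In particular it gives probability $1/2$ to each of three exclusive outcomes of non-zero amplitude. Consistency and perfect resolution therefore do not imply additivity, and Gleason's theorem cannot simply be invoked. What this rule lacks is a large ensemble.

Once both deficiencies are made good, no rival remains.

## 4. Uniqueness

Call $\varphi$ a *component* of $\psi$ if $\varphi\perp\psi-\varphi$, and call $\|\varphi\|^2$ its *weight*. The components are exactly the vectors $P_Y\psi$. Any sum of microstates from one ensemble is a component. Those of weight $p\in(0,1)$ are the vectors

$$\varphi(p,u)=p\,\psi+\sqrt{p(1-p)}\;u,$$

where the *direction* $u$ is a unit vector orthogonal to $\psi$.

Write $\varphi\to\chi$ when the component $\chi$ is orthogonal to $\psi-\varphi$. Let $o(p)=p/(1-p)$ be the odds. Since

$$\langle\psi-\varphi(p,u),\varphi(p',u')\rangle=(1-p)p'-\sqrt{p(1-p)p'(1-p')}\,\langle u,u'\rangle,$$

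we have

$$\varphi(p,u)\to\varphi(p',u')\quad\text{if and only if}\quad\langle u,u'\rangle=\sqrt{o(p')/o(p)}. \tag{3}$$

One step can thus turn the direction through any angle $\alpha<\pi/2$, at the price of multiplying the odds by $\cos^2\alpha$.

Frequency can hardly increase along a step. By resolution, the frequencies of $\varphi$ and $\psi-\varphi$ total at least $1-\delta$. By consistency, those of $\psi-\varphi$ and $\chi$ total at most $1$. So the frequency of $\chi$ exceeds that of $\varphi$ by at most $\delta$. For example, two turns through $\pi/4$ lead from a component of weight $1/2$ to any component of weight $1/5$ in an orthogonal direction. The second cannot be counted as much more frequent than the first, although no symmetry relates them.

With $k$ small turns, any direction can be reached for a loss in weight of order $1/k$, and a gain in frequency of order $k\delta$. The best compromise costs an amount of order $\sqrt\delta$. It remains to find somewhere to start, and one large ensemble provides it: its $m$ heaviest microstates, out of $n$, have frequency $m/n$ and weight at least $m/n$. Made precise, the argument gives:

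**Theorem 1.** *Let a consistent rule have resolution $\delta$, and admit at least one ensemble of $n$ microstates. Then for every subspace $Y$, with $q=q(Y)$,*

$$L(Y)\le q+\varepsilon,\qquad U(Y)\ge q-\varepsilon,\qquad\text{where}\quad \varepsilon=2\pi\sqrt{\delta\,q(1-q)}+14\delta+\frac1n .$$

Every admissible interval therefore comes within $\varepsilon$ of the Born quantity. If $Y$ is ample, both $L(Y)$ and $U(Y)$ lie within $\varepsilon+\delta$ of it.

The theorem constrains the microstates as well. Let $A$ be any subset of any admissible ensemble $\mathbb E$, and let $Y$ be its span. Then $\mu_{\mathbb E}(Y)$ is the single point $|A|/|\mathbb E|$, and $q(Y)$ is the total weight of $A$. Hence

$$\Big|\,\frac{|A|}{|\mathbb E|}-\sum_{\varphi\in A}\|\varphi\|^2\Big|\le\pi\sqrt\delta+14\delta+\frac1n. \tag{4}$$

If $\delta=0$, and $n$ may be taken arbitrarily large, the right side can be made as small as we like. Taking $A$ to be a single microstate, we obtain the converse that was promised.

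**Corollary.** *A consistent rule with resolution zero, and with ensembles of unbounded size, admits only equiamplitude ensembles. It gives $L(Y)=U(Y)=q(Y)$ for every ample $Y$. The equiamplitude rule is thus the unique maximal rule with these three properties.*

The conclusion is exact for every admissible ensemble, however small. Equal amplitude, which entered Saunders' theory as a definition, is here derived.

## 5. Tilted rules

A finite frequentist may not want ensembles of unbounded size. Fix $n\ge3$, then. Call a rule *efficient of size $n$* if all its ensembles have $n$ members, and every experiment with $s=2$ or $3$ outcomes has an admissible ensemble containing at most $s-1$ cat states. This is the standard that equiamplitude ensembles of size $n$ meet. It implies resolution $1/n$.

One might expect a consistent, efficient rule to agree with the Born rule up to rounding, of order $1/n$. Theorem 1 guarantees only order $1/\sqrt n$, and that order is correct.

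Take a vector $b\perp\psi$ with $\|b\|\le2$, and define[^1]

$$\nu_b(\varphi)=\mathrm{Re}\,\langle\psi+b/\sqrt n,\ \varphi\rangle .$$

On components, this equals $\|\varphi\|^2+\mathrm{Re}\langle b,\varphi\rangle/\sqrt n$. The *tilted rule* $\mathcal R_b$ admits the $n$-member ensembles in which every microstate has $\nu_b(\varphi)=1/n$. For $b=0$ these are the equiamplitude ensembles of size $n$.

The function $\nu_b$ is additive, but for $b\ne0$ it is negative on some components, so it is not a probability measure. However, it never falls as low as $-1/n$. A violation of consistency would have to amount to at least one whole microstate, and so none occurs.

**Theorem 2.** *Each tilted rule is consistent and efficient of size $n$. For ample $Y$, both $L(Y)$ and $U(Y)$ lie within $2/n$ of $\nu_b(P_Y\psi)$.*

If $P_Y\psi=\varphi(q,u)$ and $b=2u$, then

$$\nu_b(P_Y\psi)=q+2\sqrt{\frac{q(1-q)}{n}}. \tag{5}$$

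So the leading term in Theorem 1 has the right dependence on both $\delta$ and $q$. Its constant is too large by at most a factor of $\pi$.

Tilting has a simple meaning. Put $\psi_b=\psi+b/(2\sqrt n)$. Then

$$\|P_Y\psi_b\|^2=\nu_b(P_Y\psi)+\frac{\|P_Yb\|^2}{4n},\qquad 1\le\|\psi_b\|^2\le1+\frac1n .$$

The microstates of $\mathcal R_b$ sum to $\psi$. But up to terms of order $1/n$, their frequencies are the Born probabilities of a different vector, at distance at most $1/\sqrt n$ from $\psi$.

## 6. The scope for disagreement

To leading order there are no other possibilities.

**Theorem 3.** *For every $\eta>0$ there is an $N$ with the following property. For every consistent, efficient rule of size $n\ge N$, there is a vector $b\perp\psi$ with $\|b\|\le2$ such that $L(Y)$ and $U(Y)$ lie within $\eta/\sqrt n$ of $\nu_b(P_Y\psi)$, for all ample $Y$.*

One vector $b$ serves for all events at once. By Theorem 2 every such $b$ occurs. The consistent, efficient solutions to the reference-class problem are therefore described, up to errors $o(1/\sqrt n)$, by a ball of radius exactly $1/\sqrt n$ about the state. The equiamplitude rule is at its centre.

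In particular (5) is the worst case. The greatest departure from a Born quantity $q$ is

$$\frac{2\sqrt{q(1-q)}+o(1)}{\sqrt n}.$$

The leading term is twice the standard deviation of a relative frequency in $n$ independent trials, although no sampling has entered the argument. For $n=10^{24}$, the explicit bound of Theorem 1 already confines every such rule to within $4\times10^{-12}$ of the Born rule.

## 7. Symmetry and context

It may be objected that a tilted rule favours an arbitrary direction in Hilbert space, and should be dismissed on that ground. One can certainly add such a premise. The familiar symmetry argument then takes the following form.

**Proposition.** *Let a consistent rule be invariant under all unitaries fixing $\psi$, and admit an ensemble of $n$ microstates. Then $L(Y)\le\lceil nq(Y)\rceil/n$ for every $Y$.*

For an efficient rule, symmetry improves the error from order $1/\sqrt n$ to order $1/n$. It is not needed to obtain the Born rule in the limit. Someone who doubts that microstates related by a unitary must be treated alike is still bound by Theorem 1.

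A more serious objection is that consistency across incompatible experiments is a kind of non-contextuality. It is, and §3 shows that a single basis will not do. My premises are therefore not weaker in every respect than those of Saunders ([2025]), who assumes locality and derives non-contextuality. But they are the frequentist's own premises. If ensembles adapted to different experiments are all ways of dividing up one actual state, the requirement that they agree is just the requirement that the reference-class problem be solved. One who counts only the branches in a single decoherent history space may decline it, but must then find other grounds for excluding the first rule of §3.

Two quantitative questions remain. I have not determined the best constant for the square-root term when only two-outcome experiments are resolved; it lies between $2$ and $2\pi$. And the proof of Theorem 3, unlike that of Theorem 1, uses compactness and gives no explicit $N$. Neither question affects the Corollary, which is exact.

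## Appendix

For a subset $A$ of an ensemble, write $\varphi_A$ for the sum of its members. It is the projection of $\psi$ onto the span of $A$.

### A. Proof of Theorem 1

**Lemma 1.** *Let a consistent rule have resolution $\delta$. Let $\varphi_0\to\dots\to\varphi_k$ be a chain of components, $k\ge0$, and let $X\perp\varphi_0$ and $Y\perp\psi-\varphi_k$. Then*

$$L(X)+L(Y)\le1+(k+1)\delta.$$

**Proof.** Take any two admissible ensembles. Let $X_0$ be the span of the microstates of the first that lie in $X$, and $Y_0$ the span of those of the second that lie in $Y$. It suffices to bound $L(X_0)+L(Y_0)$.

These spaces are finite-dimensional. So we can choose mutually orthogonal infinite-dimensional subspaces $K,K'$, both orthogonal to $X_0$, $Y_0$, $\psi$, and every $\varphi_j$. Put

$$S_j=\mathbb C\varphi_j\oplus K,\qquad T_j=\mathbb C(\psi-\varphi_j)\oplus K'.$$

Each $(S_j,T_j)$ is an experiment, giving $k+1$ instances of (2). Also $X_0\perp S_0$, $T_j\perp S_{j+1}$ for $j<k$, and $T_k\perp Y_0$, giving $k+2$ instances of (1). Add the latter and subtract the former:

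$$L(X_0)+L(Y_0)\le(k+2)-(k+1)(1-\delta)=1+(k+1)\delta.\qquad∎$$

**Lemma 2.** *Let $k>\pi^2$ be even, and let $p,q\in(0,1)$ satisfy $o(q)\le(1-\pi^2/k)\,o(p)$. For any directions $u,v$ there is a chain of $k+1$ steps from $\varphi(p,u)$ to $\varphi(q,v)$.*

**Proof.** By Bernoulli's inequality,

$$c_k:=\cos^{2k}(\pi/k)\ge(1-\pi^2/k^2)^k\ge1-\pi^2/k.$$

So there is $\gamma\in[0,\pi/2)$ with $c_k\cos^2\gamma=o(q)/o(p)$. Choose orthonormal vectors $e,e'$ orthogonal to $\psi,u,v$.

In one step, turn $u$ to $u\cos\gamma+e'\sin\gamma$. This vector is orthogonal to $e$, so we can turn it to $e$ in $k/2$ steps of angle $\pi/k$, within the real plane they span. Likewise turn $e$ to $v$ in $k/2$ more steps. Successive directions have real, positive inner products, so (3) applies throughout. The odds are multiplied by $c_k\cos^2\gamma$, as required. ∎

**Proof of Theorem 1.** Applying the bound on $L$ to $Y^\perp$ gives the bound on $U$, so we need only prove the former. We may assume $\delta>0$, since the case $\delta=0$ follows by taking a limit. If $q=0$, no microstate lies in $Y$, and $L(Y)=0$. If $q=1$ there is nothing to prove.

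Otherwise put $\sigma=\sqrt{q(1-q)}$, and let $k$ be the even integer with

$$\pi^2+\frac{\pi\sigma}{\sqrt\delta}<k\le\pi^2+\frac{\pi\sigma}{\sqrt\delta}+2 .$$

Put $c=1-\pi^2/k$, and define $p\in(q,1)$ by $o(p)=o(q)/c$. Then

$$p-q=\frac{\sigma^2(1-c)}{q+c(1-q)}\le\frac{\sigma^2(1-c)}{c}=\frac{\pi^2\sigma^2}{k-\pi^2}<\pi\sigma\sqrt\delta. \tag{6}$$

Let $m=\lceil np\rceil$. I claim that

$$L(Y)\le\frac mn+(k+2)\delta. \tag{7}$$

This is trivial if $m=n$. If $m<n$, take an admissible ensemble of size $n$. Let $A$ consist of its $m$ heaviest microstates, and let $X$ be the span of the rest. Then $X\perp\varphi_A$ and $L(X)\ge1-m/n$. The weight of $\varphi_A$ is less than $1$ and at least $m/n\ge p$. By Lemma 2, a chain of $k+1$ steps leads from $\varphi_A$ to $P_Y\psi$. Since $Y\perp\psi-P_Y\psi$, Lemma 1 gives (7).

Finally, $m/n<p+1/n$, and $(k+2)\delta\le\pi\sigma\sqrt\delta+(\pi^2+4)\delta$, where $\pi^2+4<14$. Together with (6) and (7), this proves the theorem. ∎

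### B. Proofs of Theorem 2 and the Proposition

**Lemma 3.** *Let $\varphi\ne0$, let $Z\perp\varphi$ be an infinite-dimensional subspace, and let $t_1,\dots,t_m>0$ sum to $1$. Then $\varphi$ is a sum of orthogonal vectors $\varphi_i$ with $\|\varphi_i\|^2=t_i\|\varphi\|^2$ and $\varphi_i-t_i\varphi\in Z$.*

**Proof.** Let $e_i$ be the standard basis of $\mathbb C^m$, and put $y=\sum_i\sqrt{t_i}\,e_i$. Then $\sqrt{t_i}\,e_i-t_iy\perp y$. Take an isometry $J:\mathbb C^m\to\mathbb C\varphi\oplus Z$ with $Jy=\varphi/\|\varphi\|$, and set $\varphi_i=\|\varphi\|\sqrt{t_i}\,Je_i$. ∎

**Proof of Theorem 2.** Write $a=\psi+b/\sqrt n$ and $\nu=\nu_b$. Every component satisfies $\|\varphi-\psi/2\|=1/2$. Hence

$$\nu(\varphi)=\tfrac12+\mathrm{Re}\langle a,\varphi-\psi/2\rangle\ge\tfrac12\big(1-\sqrt{1+4/n}\,\big)>-\frac1n. \tag{8}$$

*Consistency.* Let $A,B$ be mutually orthogonal subsets of two admissible ensembles. Then $\psi-\varphi_A-\varphi_B$ is a component, so (8) gives $1-(|A|+|B|)/n>-1/n$. The cardinalities are integers, so $|A|+|B|\le n$. This is (1).

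*Efficiency.* Take an experiment $X_1,\dots,X_s$, with $s=2$ or $3$. Put $\chi_j=P_{X_j}\psi$ and $\nu_j=\nu(\chi_j)$, so that $\sum_j\nu_j=1$. The integers $\max(0,\lfloor n\nu_j\rfloor)$ have sum greater than $n-s$. We can therefore choose integers $m_j$, with $0\le m_j\le\max(0,\lfloor n\nu_j\rfloor)$, whose sum is exactly $n-s+1$.

For each $j$ with $m_j>0$, apply Lemma 3 to $\chi_j$, taking $Z\subset X_j$ orthogonal to $\chi_j$ and $a$. Use $m_j$ fractions equal to $1/(n\nu_j)$, and one more for the remainder if there is any. Since $Z\perp a$, each of the first $m_j$ pieces has $\nu=1/n$.

This gives $n-s+1$ orthogonal vectors, each lying in an outcome. Subtract them from $\psi$, leaving a vector $\rho$. It is orthogonal to all of them, and $\nu(\rho)=(s-1)/n>0$. Split $\rho$ into $s-1$ equal parts by Lemma 3, with $Z$ orthogonal to $\rho$, $a$, and the vectors already chosen. The result is an admissible ensemble with at most $s-1$ cat states.

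*Probabilities.* If a subset $A$ of an admissible ensemble lies in $Y$, then $P_Y\psi-\varphi_A$ is a component. By (8), $|A|/n<\nu(P_Y\psi)+1/n$. So $L(Y)<\nu(P_Y\psi)+1/n$. The same argument for $Y^\perp$ gives $U(Y)>\nu(P_Y\psi)-1/n$. For ample $Y$ we have $0\le U(Y)-L(Y)\le1/n$, and the assertion follows. ∎

**Proof of the Proposition.** Let $m=\lceil nq(Y)\rceil$; we may suppose $m<n$. Let $B$ be the set of microstates of an admissible ensemble $\mathbb E'$ that lie in $Y$. Let $C$ consist of the $n-m$ lightest microstates of an admissible ensemble of size $n$. Then

$$\|\varphi_C\|^2\le1-m/n\le1-q(Y)\le\|\psi-\varphi_B\|^2 .$$

Apply Lemma 3 to $\psi-\varphi_B$, with $Z$ orthogonal to $\psi$ and $B$. We obtain a set $C'$ of mutually orthogonal components, orthogonal to $B$, with the same norms as the members of $C$. The lists $(\psi,C)$ and $(\psi,C')$ have the same inner products, so a unitary fixing $\psi$ carries $C$ to $C'$. By invariance, $C'$ is part of an admissible ensemble of size $n$. By (1), $|B|/|\mathbb E'|\le m/n$. ∎

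### C. Proof of Theorem 3

Fix a consistent, efficient rule of size $n$, so that $\delta=1/n$. For each component define

$$f(\varphi)=L\big(\{\psi-\varphi\}^\perp\big),\qquad g(\varphi)=\sqrt n\,\big(f(\varphi)-\|\varphi\|^2\big).$$

If $P_Y\psi=\varphi$, then $L(Y)\le f(\varphi)$ and $L(Y^\perp)\le f(\psi-\varphi)$. We need four estimates.

First,

$$|f(\varphi)+f(\psi-\varphi)-1|\le1/n. \tag{9}$$

The upper bound on the sum is Lemma 1 with $k=0$. The lower bound is (2), applied to an experiment whose outcomes contain $\varphi$ and $\psi-\varphi$.

Second, by Lemma 1 and (9), any chain $\varphi_0\to\dots\to\varphi_k$ satisfies

$$f(\varphi_k)\le f(\varphi_0)+(k+2)/n. \tag{10}$$

Third, the subspace $\{\psi-\varphi\}^\perp$ has Born quantity $q=\|\varphi\|^2$. So Theorem 1 gives $g(\varphi)\le2\pi\sqrt{q(1-q)}+15/\sqrt n$. The same bound holds for $g(\psi-\varphi)$, and with (9) this yields

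$$|g(\varphi)|\le2\pi\|\varphi\|+16/\sqrt n. \tag{11}$$

Fourth, let $\varphi_1,\varphi_2,\varphi_3$ be orthogonal vectors, possibly zero, with sum $\psi$. Choose a three-outcome experiment whose $j$th outcome contains $\varphi_j$. Some admissible ensemble has $m_j$ microstates in the $j$th outcome, with $m=\sum_jm_j\ge n-2$. Then $f(\varphi_j)\ge m_j/n$ and $f(\psi-\varphi_j)\ge(m-m_j)/n$. With (9), these give $1-2/n\le\sum_jf(\varphi_j)\le1+7/n$. Hence

$$|g(\varphi_1)+g(\varphi_2)+g(\varphi_3)|\le7/\sqrt n. \tag{12}$$

I use Gleason's theorem ([1957]) in the following form. Suppose a non-negative function on the unit sphere of a three-dimensional complex Hilbert space has the same sum over every orthonormal basis. Then it is $\langle x,Tx\rangle$ for some self-adjoint $T$. By adding a constant, the same holds for bounded real functions.

**Lemma 4.** *Let $V$ be a three-dimensional subspace containing $\psi$. Take a sequence of consistent, efficient rules of sizes $n\to\infty$, with associated functions $g_n$. There is a subsequence, and a vector $b\in V$ with $b\perp\psi$ and $\|b\|\le2$, such that $g_n(\varphi)\to\mathrm{Re}\langle b,\varphi\rangle$ uniformly over components in $V$.*

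**Proof.** For unit $x\in V$, put $h_n(x)=g_n(\langle x,\psi\rangle x)$. Every component in $V$ has the form $\langle x,\psi\rangle x$.

*Convergence.* Let $(y,y')$ and $(r,r')$ be orthonormal bases of the same plane in $V$. Complete both with the same third vector. By (11) and (12),

$$|h_n(y)-h_n(r)|\le2\pi\big(|\langle y',\psi\rangle|+|\langle r',\psi\rangle|\big)+46/\sqrt n. \tag{13}$$

Fix $x$ and $t\in(0,\pi/2)$. Choose a unit vector $e\in V$ orthogonal to $x$ and $\psi$, and put $r=x\cos t+e\sin t$. For $y$ near $x$, let $y'$ be the normalised part of $r$ orthogonal to $y$. Let $r'$ be the normalised part of $y$ orthogonal to $r$.

These vectors depend continuously on $y$. At $y=x$ they are $e$ and $x\sin t-e\cos t$. So the bracket in (13) is at most $2t$ on a neighbourhood of $x$ that is independent of $n$. On that neighbourhood,

$$|h_n(y)-h_n(x)|\le8\pi t+92/\sqrt n .$$

The $h_n$ are uniformly bounded, so a subsequence converges on a countable dense set. For each $t$, finitely many of these neighbourhoods cover the sphere. It follows, as in the Arzelà–Ascoli theorem, that the subsequence converges uniformly to a bounded function $h$.

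*Form of the limit.* By (12), $h$ sums to zero over every orthonormal basis. By (11), it vanishes on unit vectors orthogonal to $\psi$. So $h(x)=\langle x,Tx\rangle$, where $T$ has trace zero and its compression to $V\cap\psi^\perp$ is zero. Hence $\langle\psi,T\psi\rangle=0$. With $b=2T\psi$, we have $b\perp\psi$ and

$$h(x)=\mathrm{Re}\,\big\langle b,\langle x,\psi\rangle x\big\rangle .$$

*Size of the limit.* Suppose $b\ne0$. Put $u=b/\|b\|$, and take a unit vector $v\in V$ orthogonal to $\psi$ and $u$. Fix $\theta\in(0,\pi/2)$, and let $k=\lceil\theta\sqrt n/2\rceil$. Starting at $\varphi_0=\varphi(\frac12,v)$, turn towards $u$ in $k$ steps of angle $\theta/k$. By (3), the chain ends at

$$\varphi_k=\varphi(p_n,\ v\cos\theta+u\sin\theta),\qquad o(p_n)=\cos^{2k}(\theta/k).$$

Thus $\frac12-p_n=\theta^2/(4k)+O(k^{-2})$. By (10),

$$g_n(\varphi_k)-g_n(\varphi_0)\le\frac{k+2}{\sqrt n}+\sqrt n\,\big(\tfrac12-p_n\big).$$

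The right side tends to $\theta/2+\theta/2=\theta$. By uniform convergence, the left side tends to $\frac12\|b\|\sin\theta$. Letting $\theta\to0$ gives $\|b\|\le2$. ∎

**Proof of Theorem 3.** For a given rule, let $M$ be the supremum of $2g(\varphi(\frac12,u))$ over all directions $u$. It is finite by (11). Choose a direction $u^*$ for which this expression is at least $M-1/n$. Let $b^*=M'u^*$, where $M'$ is the point of $[0,2]$ nearest to $M$. I claim that

$$\sup_\varphi\,|g(\varphi)-\mathrm{Re}\langle b^*,\varphi\rangle|\to0\quad\text{as } n\to\infty, \tag{14}$$

uniformly over consistent, efficient rules.

If not, there are rules of sizes $n\to\infty$, and components $\varphi_n$, for which the difference stays above a positive constant. The vectors $\psi,u_n^*,\varphi_n$ lie in a three-dimensional subspace. Transform each rule by a unitary fixing $\psi$, which preserves consistency and efficiency. In this way we may take the subspace to be a fixed $V$, and $u^*_n$ to be a fixed $u^*$.

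Pass to a subsequence as in Lemma 4, with limit vector $b$. By the choice of $u^*$, we have $M_n\to\mathrm{Re}\langle b,u^*\rangle$. For every direction $u\in V$,

$$\mathrm{Re}\langle b,u\rangle=\lim 2g_n\big(\varphi(\tfrac12,u)\big)\le\lim M_n=\mathrm{Re}\langle b,u^*\rangle .$$

Hence $b=\|b\|u^*$, and $M_n\to\|b\|\in[0,2]$. So $b_n^*\to b$. Uniform convergence on $V$ now contradicts the choice of $\varphi_n$, proving (14).

Finally, let $Y$ be ample and $\varphi=P_Y\psi$. We have $L(Y)\le f(\varphi)$, and by (9), $U(Y)\ge f(\varphi)-1/n$. Also $0\le U(Y)-L(Y)\le1/n$. So both bounds lie within $2/n$ of $f(\varphi)$. By (14), $f(\varphi)=\nu_{b^*}(\varphi)+o(1/\sqrt n)$, uniformly in $\varphi$ and in the rule. ∎

[^1]: On $P_Y\psi$ this is the real part of the weak value of $P_Y$, with post-selected state $\psi+b/\sqrt n$ (Aharonov, Albert and Vaidman [1988]). Here it serves only to select ensembles.
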